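\documentclass{llncs}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[hypertexnames=false]{hyperref}

\title{Colouring $(H,\overline{H})$-Free Graphs:\\ A Shorter Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{{\sf NP}}

\newcounter{nclaim}
\newcommand{\stateclaim}[1]{\par\medskip\phantomsection\refstepcounter{nclaim}%
\noindent{\bf Claim \thenclaim. }{\em #1}\par\nobreak\noindent\ignorespaces}
\newcommand{\claimdone}{\hfill$\diamond$\par}

\begin{document}
\maketitle

\begin{abstract}
Blanch\'e, Dabrowski, Johnson and Paulusma determined the complexity of {\sc Colouring} for graphs that contain neither~$H$ nor its complement~$\overline{H}$ as an induced subgraph, for all~$H$ outside two infinite families.
We give a shorter proof of their theorem.
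The main case is $H=P_2+P_3$, which they solved by a clique separator decomposition and a long analysis of clique-width.
We show instead that a graph in this class either is perfect or can be coloured optimally by computing polynomially many maximum matchings.
We also shorten the proof of their hardness result, where one observation about induced copies of~$2P_2$ excludes all six forbidden subgraphs.
\end{abstract}

\section{Introduction}\label{s-intro}

A {\em colouring} of a graph~$G$ is a partition of its vertices into independent sets, the {\em colour classes}.
Given~$G$ and an integer~$k$, the {\sc Colouring} problem asks whether~$k$ classes suffice.
The problem is \NP-complete~\cite{Ka72}, and much work has gone into finding out which forbidden induced subgraphs make it tractable.
Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger~\cite{KKTW01} settled the case of one forbidden graph~$H$: there is a polynomial-time algorithm when~$H$ is an induced subgraph of~$P_4$ or of $P_1+P_3$, and every other~$H$ gives an \NP-complete problem.
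For two forbidden graphs only partial results are available; see the survey~\cite{GJPS}.

Blanch\'e, Dabrowski, Johnson and Paulusma~\cite{BDJP} studied the case where the two forbidden graphs are complements of each other.
Such a class is closed under complementation, so {\sc Colouring} and {\sc Clique Cover} are equivalent on it.
Their main result, which we reprove in this paper, is the following.

\begin{theorem}[\cite{BDJP}]\label{t-main}
Suppose that neither~$H$ nor~$\overline{H}$ has the form $sP_1+P_3$ with $s\geq 3$ or $sP_1+P_4$ with $s\geq 2$.
If~$H$ or~$\overline{H}$ is an induced subgraph of one of
\[
K_{1,3},\quad P_1+P_4,\quad 2P_1+P_3,\quad P_2+P_3,\quad P_5,\quad sP_1+P_2\ \ (s\geq 0),
\]
then {\sc Colouring} can be solved in polynomial time for $(H,\overline{H})$-free graphs.
In all other cases it is \NP-complete for these graphs.
\end{theorem}

The proof in~\cite{BDJP} takes five of the six tractable cases and two hardness results from other papers.
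We use the same results and state them in Section~\ref{s-prelim}.
The substance of the proof lies in two further results: a reduction that covers $H\in\{P_1+2P_2,2P_3,P_6\}$, and an algorithm for $H=P_2+P_3$.
We prove both in full.

The algorithm is the harder of the two.
A $(P_2+P_3,\overline{P_2+P_3})$-free graph with no induced~$C_5$ is perfect, so the task is to colour the graphs that do contain an induced~$C_5$.
In~\cite{BDJP} this is done by decomposing along clique separators~\cite{Ta85}, deleting some vertices, and bounding the clique-width of the rest.
That argument has seventeen claims followed by four cases.
It relies on Lozin's bound for the clique-width of $S_{1,2,3}$-free bipartite graphs~\cite{Lo02} and on the colouring algorithm for graphs of bounded clique-width~\cite{KR03,OS06}.
We know of no other proof.
Later work has bounded the chromatic number in this class~\cite{CK22} and the clique-width of the atoms in a subclass~\cite{DMNPR}.

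Our argument in Section~\ref{s-easy} uses neither clique separators nor clique-width.
It describes an optimal colouring rather than the whole graph.
Apart from a bounded number of exceptions, each colour class either has at most two vertices or lies in a disjoint union of cliques that can be read off from the~$C_5$.
For each exceptional class we can guess a disjoint union of cliques that contains it.
One maximum matching then finds all the classes together.
We make no attempt to optimize the degree of the polynomial, which is large.

Several ingredients are borrowed.
The reduction to graphs with an induced~$C_5$, the partition of the vertices around it and the use of complementation come from~\cite{BDJP}, where the adjacency facts in Claims~\ref{c-Z}--\ref{c-triangle} of Section~\ref{s-easy} also appear in some form.
The idea of covering all independent sets by polynomially many disjoint unions of cliques is due to Lozin and Mosca~\cite{LM12}, who built on an argument of Farber~\cite{Fa89}.
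Chudnovsky, Hajebi and Spirkl~\cite{CHS24} used a bipartite matching to select colour classes from such sets.
Galby, Lima, Munaro and Nikabadi~\cite{GLMN25} combined these two ideas for a fixed number of colours.
Finding colour classes of size two by a matching in the complement is classical; Malyshev and Lobanova~\cite{ML17} use this for $(P_5,\overline{P_2+P_3})$-free graphs.
Our contribution is the description of an optimal colouring, together with the merging of the two kinds of matching, which lets us handle an unbounded number of colours.

In Section~\ref{s-hard} we keep the reduction of~\cite{BDJP}, except that we start from {\sc Set Cover}.
The seven claims used there to exclude the forbidden subgraphs are replaced by one short argument that applies both to the constructed graph and to its complement.
Section~\ref{s-final} derives Theorem~\ref{t-main} along the same lines as~\cite{BDJP}.

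\section{Preliminaries}\label{s-prelim}

All graphs are finite and simple.
We write $F\ssi G$ if~$F$ is isomorphic to an induced subgraph of~$G$, and call~$G$ {\em $(H_1,\ldots,H_p)$-free} if $H_j\ssi G$ holds for no~$j$.
The complement of~$G$ is~$\overline{G}$, the subgraph induced by~$X$ is~$G[X]$, and~$N(v)$ and $N[v]=N(v)\cup\{v\}$ are the open and closed neighbourhoods of~$v$.
Disjoint unions are written $G+H$ and~$sG$.
The $r$-vertex path, cycle and complete graph are $P_r$, $C_r$ and~$K_r$, and~$K_{1,3}$ is the claw.
A colouring is {\em optimal} if it has the least possible number~$\chi(G)$ of classes.

Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is.
A vertex set~$W$ is a {\em cluster set} if~$G[W]$ is $P_3$-free, that is, a disjoint union of complete graphs.
In a $(P_2+P_3)$-free graph, any set that is anti-complete to the two ends of an edge is a cluster set.
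The graph $\overline{P_2+P_3}$ consists of two non-adjacent vertices and three common neighbours that span exactly one edge.

Besides the polynomial-time algorithm for maximum matching~\cite{Ed65} and the \NP-completeness of {\sc Set Cover}~\cite{Ka72}, we need the following known results.

\begin{lemma}\label{l-known-easy}
{\sc Colouring} can be solved in polynomial time for $(H,\overline{H})$-free graphs when~$H$ is
$K_{1,3}$~{\rm\cite{Ma14}},
$P_1+P_4$~{\rm\cite{BLM04}},
$2P_1+P_3$~{\rm\cite{BDJLPZ}},
$P_5$~{\rm\cite{HL15}} or
$sP_1+P_2$ for a fixed $s\geq 0$~{\rm\cite{DGP14}}.
\end{lemma}

\noindent
For $P_1+P_4$ and $2P_1+P_3$ the cited papers bound the clique-width, and the algorithm is that of~\cite{KR03,OS06}.

\begin{lemma}[\cite{EHK98,KKTW01}]\label{l-known-hard}
{\sc Colouring} is \NP-complete for $(C_3,\ldots,C_p)$-free graphs for every $p\geq 3$, and also for $(K_{1,3},K_4,\overline{2P_1+P_2})$-free graphs.
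\end{lemma}

\begin{lemma}[\cite{CRST06,GLS84}]\label{l-perfect}
Graphs that are $(C_r,\overline{C_r})$-free for all odd $r\geq 5$ are perfect, and {\sc Colouring} can be solved in polynomial time for perfect graphs.
\end{lemma}

\section{The Proof of Theorem~\ref{t-main}}\label{s-proof}

We treat the reduction first and the algorithm second, and then combine them with Lemmas~\ref{l-known-easy} and~\ref{l-known-hard}.

\subsection{The Hardness Result}\label{s-hard}

\begin{theorem}\label{t-hard}
{\sc Colouring} is \NP-complete for the class of graphs~$G$ such that both~$G$ and~$\overline{G}$ are $(P_1+2P_2,2P_3,P_6)$-free.
\end{theorem}

\begin{proof}
\setcounter{nclaim}{0}
An instance of {\sc Set Cover} consists of a set~$X$, a family~$U$ of~$m$ subsets of~$X$ and an integer $q\leq m$.
The question is whether some~$q$ members of~$U$ cover~$X$.
Let~$D$ be a set of $m-q$ new elements, and define~$G$ on $X\cup U\cup D$ as follows:
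\begin{itemize}
\item $U$ and~$D$ are cliques, and~$X$ is independent;
\item $D$ is complete to~$X$ and anti-complete to~$U$;
\item $x\in X$ is adjacent to $u\in U$ if and only if $x\notin u$.
\end{itemize}
In a colouring with~$m$ colours, each colour occurs exactly once on~$U$, so we may name the colours after the members of~$U$.
The clique~$D$ takes $m-q$ of the colours, and any $m-q$ will do.
A vertex $x\in X$ can then take colour~$u$ exactly when~$u$ is one of the other~$q$ colours and $x\in u$.
Hence $\chi(G)\leq m$ if and only if some~$q$ members of~$U$ cover~$X$.

It remains to exclude the three graphs from each $F\in\{G,\overline{G}\}$.
Put $(Q,I)=(U,X)$ if $F=G$, and $(Q,I)=(X,U)$ if $F=\overline{G}$.
In both cases~$F$ has the same form: $Q$ is a clique, $I$ is independent, and~$D$ is a clique or an independent set that is complete to~$I$ and anti-complete to~$Q$.

\stateclaim{Every induced~$2P_2$ in~$F$ has exactly one edge inside~$Q$, and every vertex of~$F$ has a neighbour in this~$2P_2$.\label{c-2P2}}
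Each edge of $F[Q\cup I]$ has an end in the clique~$Q$, so the~$2P_2$ does not lie in $Q\cup I$.
Thus it has an edge~$dd'$ with $d\in D$, and then $d'\in D\cup I$.
The vertex~$d$ is complete to~$I$.
Moreover, either~$D$ is a clique, or $d'\in I$ and~$d'$ is complete to~$D$.
So every vertex of $D\cup I$ is adjacent to~$d$ or~$d'$.
The other edge of the~$2P_2$ must therefore lie in~$Q$, and every vertex of~$Q$ is adjacent to one of its ends.
\claimdone

\medskip
\noindent
By Claim~\ref{c-2P2}, $F$ is $(P_1+2P_2)$-free.
Suppose that~$F$ contains an induced~$2P_3$ or~$P_6$.
Write it as two paths~$abc$ and~$def$, joined by the edge~$cd$ in the case of~$P_6$.
Each of the pairs $\{de,ab\}$, $\{ab,ef\}$ and $\{ef,bc\}$ forms an induced~$2P_2$, so the edges $de,ab,ef,bc$ alternate between lying inside~$Q$ and not lying inside~$Q$.
Hence the clique~$Q$ contains $d,e,f$ or $a,b,c$, a contradiction.\qed
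\end{proof}

\subsection{A Tractable Case}\label{s-easy}

We begin with two lemmas on cluster sets.
The first is a special case of a result of Lozin and Mosca~\cite{LM12}, and we include a short proof.

\begin{lemma}\label{l-family}
Given a $(P_2+P_3)$-free graph~$G$ on~$n$ vertices, we can compute in polynomial time a family~${\cal F}$ of at most $n^3+1$ cluster sets such that every independent set of~$G$ lies in a member of~${\cal F}$.
\end{lemma}

\begin{proof}
If $n=0$, take ${\cal F}=\{\emptyset\}$.
Otherwise choose a vertex~$v$ and recursively compute a family~${\cal F}'$ for $G-v$.
For each $W\in{\cal F}'$, put $W\cup\{v\}$ into~${\cal F}$ if~$v$ has no neighbour in~$W$, and put~$W$ into~${\cal F}$ if it has one.
In addition, for all $w\in N(v)$ and $u\notin N(v)$, allowing $u=v$, put
\[
W_{u,w}=\{u,v\}\cup\bigl(V(G)\setminus(N[u]\cup N[v]\cup N[w])\bigr)
\]
into~${\cal F}$.
This is a cluster set, because~$u$ and~$v$ are isolated in it and its other vertices are anti-complete to the edge~$vw$.
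We have $|{\cal F}|\leq|{\cal F}'|+n^2$, which gives the bounds on size and time.

Let~$I$ be an independent set, and let $W\in{\cal F}'$ contain $I\setminus\{v\}$.
The member of~${\cal F}$ obtained from~$W$ contains~$I$, unless $v\in I$ and~$v$ has a neighbour $w\in W$.
In that case $w\notin I$, and~$w$ has at most one neighbour in $I\setminus\{v\}$, as~$G[W]$ is $P_3$-free.
Let~$u$ be this neighbour, or let $u=v$ if there is none.
Then $I\subseteq W_{u,w}$.\qed
\end{proof}

Let ${\cal W}=(W_1,\ldots,W_m)$ be a list of cluster sets of a graph~$G$, with repetitions allowed.
A {\em ${\cal W}$-partition} divides~$V(G)$ into~$m$ possibly empty independent sets $I_1\subseteq W_1,\ldots,I_m\subseteq W_m$ and some number~$t$ of further independent sets, each of size one or two.
Its {\em cost} is $m+t$, which is at least~$\chi(G)$.
The next lemma extends the matching argument of~\cite{CHS24}, which corresponds to $t=0$.

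\begin{lemma}\label{l-matching}
Given~$G$ and~${\cal W}$, we can find a ${\cal W}$-partition of minimum cost in polynomial time.
\end{lemma}

\begin{proof}
Start with~$\overline{G}$.
For each~$j$ and each component~$Q$ of~$G[W_j]$, add a new vertex $(j,Q)$ adjacent to precisely the vertices of~$Q$.
A matching~$M$ in the resulting graph defines a ${\cal W}$-partition.
The set~$I_j$ consists of the vertices matched to some $(j,Q)$, and the further sets are the edges of~$M$ in~$\overline{G}$ and the unmatched vertices of~$G$.
Every ${\cal W}$-partition arises in this way, since a subset of~$W_j$ is independent exactly when it has at most one vertex in each component of~$G[W_j]$.

If~$M$ has~$a$ edges with a new end and~$b$ edges in~$\overline{G}$, then
\[
t=b+(|V(G)|-a-2b)=|V(G)|-|M|.
\]
So a maximum matching gives minimum cost.\qed
\end{proof}

Our task is thus to produce polynomially many lists~${\cal W}$, one of which admits a partition of cost~$\chi(G)$.

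\begin{theorem}\label{t-easy}
There is a polynomial-time algorithm for {\sc Colouring} on $(P_2+P_3,\overline{P_2+P_3})$-free graphs.
\end{theorem}

\begin{proof}
\setcounter{nclaim}{0}
Let~$G$ be such a graph.
As $P_2+P_3\ssi C_r$ for $r\geq 7$, the graph~$G$ is $(C_r,\overline{C_r})$-free for these~$r$.
If~$G$ has no induced~$C_5$, then Lemma~\ref{l-perfect} applies, since~$C_5$ is self-complementary.
Otherwise we find an induced cycle $C=v_1v_2v_3v_4v_5$ by exhaustive search.
Subscripts are taken modulo~$5$.

The {\em trace} of a vertex outside~$C$ is its set of neighbours on~$C$.
We name the following sets of vertices according to their traces.
\begin{center}
\begin{tabular}{l@{\quad}|@{\quad}c@{\qquad}c@{\qquad}c@{\qquad}c}
set & $S$ & $A_i$ & $B_i$ & $K$\\
\hline
trace & $\emptyset$ & $\{v_{i-1},v_{i+1}\}$ & $\{v_{i-1},v_i,v_{i+1}\}$ & $V(C)$
\end{tabular}
\end{center}
Let $A=A_1\cup\cdots\cup A_5$ and $B=B_1\cup\cdots\cup B_5$.
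Let~$Z$ consist of all remaining vertices of~$G$, including those of~$C$.

The graph~$\overline{G}$ belongs to the same class and has the induced cycle $v_1v_3v_5v_2v_4$.
Passing to~$\overline{G}$ and this cycle exchanges~$S$ with~$K$, exchanges the two sets~$A_i$ and~$B_i$ associated with each vertex~$v_i$, and fixes~$Z$.
We may therefore apply each of the facts below to~$\overline{G}$ as well.

\stateclaim{$|Z|\leq 15$.\label{c-Z}}
Suppose that distinct vertices~$x$ and~$y$ each have trace~$\{v_1\}$ or $\{v_1,v_2\}$.
If they are adjacent, then $\{x,y,v_3,v_4,v_5\}$ induces $P_2+P_3$.
If not, then $\{v_3,v_4,x,v_1,y\}$ does.
By symmetry, at most five vertices have a single vertex or an edge of~$C$ as their trace.
Every other vertex of $Z\setminus V(C)$ has a trace of this kind in~$\overline{G}$, so there are at most five of these too.
\claimdone

\stateclaim{For every~$i$ the following hold.\label{c-basic}}
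\begin{enumerate}[(a)]
\item {\em $S$ and~$A_i$ are independent, and~$K$ and~$B_i$ are cliques.}
\item {\em $S$ is anti-complete to~$B_i$, and~$K$ is complete to~$A_i$.}
\item {\em At least one of~$A_i$ and~$B_i$ is empty.}
\item {\em The edges between~$S$ and~$A_i$ form a matching.}
\end{enumerate}
The set~$S$ is independent because it is anti-complete to the path $v_1v_2v_3$.
The set $S\cup A_i\cup B_i\cup\{v_i\}$ is anti-complete to the edge $v_{i+2}v_{i+3}$, so it is a cluster set.
Its component containing~$v_i$ is $B_i\cup\{v_i\}$.
Thus~$B_i$ is a clique and is anti-complete to $S\cup A_i$.
Applied to~$\overline{G}$, these facts say that~$K$ is a clique and that~$A_i$ is independent and complete to $K\cup B_i$.
This proves (a)--(c).
Finally, $S\cup A_i$ is a cluster set made up of two independent sets, so its components have at most two vertices, which gives~(d).
\claimdone

\stateclaim{If $B\neq\emptyset$, then $|A|\leq 4$.\label{c-AB}}
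We may assume that there is a vertex $b\in B_1$, so $A_1=\emptyset$ by Claim~\ref{c-basic}(c).
By symmetry it is enough to show that $|A_i|\leq 1$ for $i\in\{2,3\}$.
For both values of~$i$, the vertex~$b$ is adjacent to~$v_{i-1}$ and~$v_{i+3}$ but not to~$v_{i+1}$.
Let~$x$ and~$y$ be distinct vertices of the independent set $A_i\cup\{v_i\}$.
If~$b$ is adjacent to both, then their common neighbours $b,v_{i-1},v_{i+1}$ span exactly one edge, giving an induced $\overline{P_2+P_3}$.
If~$b$ is adjacent to neither, then $\{b,v_{i+3},x,v_{i+1},y\}$ induces $P_2+P_3$.
So~$b$ has at most one neighbour and at most one non-neighbour in $A_i\cup\{v_i\}$, and hence $|A_i|\leq 1$.
\claimdone

\stateclaim{$A$ contains no triangle, and~$B$ contains no independent set of size three.\label{c-triangle}}
By complementation we need only consider~$A$.
A triangle~$xyz$ in~$A$ meets three different sets~$A_i$, and two of the three subscripts differ by~$2$ modulo~$5$.
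So we may assume that $x\in A_1$, $z\in A_3$ and $y\in A_2\cup A_4\cup A_5$.
Then~$y$ is non-adjacent to~$v_2$ and has a neighbour $v\in\{v_1,v_3\}$.
The common neighbours $x,z,v$ of~$y$ and~$v_2$ span only the edge~$xz$, giving an induced $\overline{P_2+P_3}$.
\claimdone

\medskip
\noindent
Let~$K'$ be the set of vertices in~$K$ with at least three non-neighbours in~$B$.

\stateclaim{$|K'|\leq 2$.\label{c-bad}}
By complementation it suffices to rule out three vertices $s_1,s_2,s_3\in S$ that each have at least three neighbours in~$A$.
By Claim~\ref{c-basic}(d), each~$s_j$ would have neighbours in at least three of the sets~$A_i$.
We can then pick a neighbour~$x_j$ of each~$s_j$ so that $x_1,x_2,x_3$ lie in three different sets~$A_i$.
By Claim~\ref{c-triangle}, two of them are non-adjacent, say~$x_1$ and~$x_2$.
By Claim~\ref{c-basic}(d), $x_2$ is also non-adjacent to~$s_1$.
Let $x_1\in A_i$.
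Every vertex of $A\setminus A_i$ has exactly one neighbour in $\{v_{i+2},v_{i+3}\}$, so $\{s_1,x_1,x_2,v_{i+2},v_{i+3}\}$ induces $P_2+P_3$, a contradiction.
\claimdone

\medskip
\noindent
For $k\in K\setminus K'$, let
\[
W_k=\{k\}\cup\bigl((S\cup B)\setminus N(k)\bigr).
\]
This is a cluster set: it has at most two vertices in~$B$, and all its other vertices are isolated in it by Claim~\ref{c-basic}(a) and~(b).

\stateclaim{In some optimal colouring of~$G$ we can mark at most~$27$ classes so that every unmarked class either contains a vertex $k\in K\setminus K'$ and lies in~$W_k$, or avoids~$K$ and has at most two vertices.\label{c-colouring}}
Let $Z'=Z\cup K'$ if $B=\emptyset$, and $Z'=Z\cup K'\cup A$ otherwise.
By Claims~\ref{c-Z}, \ref{c-AB} and~\ref{c-bad}, $|Z'|\leq 21$.
Take an optimal colouring and mark the classes that meet~$Z'$.
An unmarked class that contains a vertex $k\in K$ lies in~$W_k$, because $k\notin K'$ and~$k$ is complete to~$A$ and to $K\setminus\{k\}$.

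Let~$R$ be the union of the remaining classes, namely those that avoid $Z'\cup K$; we may assume that $R\neq\emptyset$.
If $B=\emptyset$, then~$R$ is covered by the six independent sets $S,A_1,\ldots,A_5$.
By optimality~$R$ consists of at most six classes, and we mark them.
If $B\neq\emptyset$, then $R\subseteq S\cup B$.
Since~$S$ is independent and anti-complete to~$B$, we can move all of $R\cap S$ into one class in~$R$, which we mark.
The other classes in~$R$ now lie in~$B$, so they have at most two vertices each by Claim~\ref{c-triangle}.
\claimdone

\medskip
\noindent
The algorithm computes the family~${\cal F}$ of Lemma~\ref{l-family}.
It then tries every list~${\cal W}$ that consists of
\begin{itemize}
\item at most~$27$ members of~${\cal F}$, with repetitions allowed, and
\item the sets~$W_k$ for $k\in L$, where $L\subseteq K\setminus K'$ and $|K\setminus L|\leq 27$.
\end{itemize}
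There are polynomially many such lists.
For each of them it applies Lemma~\ref{l-matching}, and it returns the least cost found.

No cost is smaller than~$\chi(G)$.
To see that~$\chi(G)$ is attained, consider the colouring from Claim~\ref{c-colouring}.
For each marked class choose a member of~${\cal F}$ that contains it, and let~$L$ be the set of vertices of~$K$ in unmarked classes.
Then $L\subseteq K\setminus K'$.
As~$K$ is a clique, each class has at most one vertex in~$K$, so $|K\setminus L|\leq 27$ and the vertices of~$L$ lie in distinct classes.
The resulting list~${\cal W}$ is one of those tried, and the colouring is a ${\cal W}$-partition of cost~$\chi(G)$.\qed
\end{proof}

\subsection{The Final Proof}\label{s-final}

\noindent
{\bf Theorem~\ref{t-main} (restated).}
{\em Suppose that neither~$H$ nor~$\overline{H}$ has the form $sP_1+P_3$ with $s\geq 3$ or $sP_1+P_4$ with $s\geq 2$.
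If~$H$ or~$\overline{H}$ is an induced subgraph of one of
\[
K_{1,3},\quad P_1+P_4,\quad 2P_1+P_3,\quad P_2+P_3,\quad P_5,\quad sP_1+P_2\ \ (s\geq 0),
\]
then {\sc Colouring} can be solved in polynomial time for $(H,\overline{H})$-free graphs.
In all other cases it is \NP-complete for these graphs.}

\begin{proof}
If $F\ssi H$, then every $(F,\overline{F})$-free graph is $(H,\overline{H})$-free.
The tractable cases therefore follow from Lemma~\ref{l-known-easy} and Theorem~\ref{t-easy}.
Assume now that neither~$H$ nor~$\overline{H}$ is an induced subgraph of a listed graph.
As {\sc Colouring} is in \NP, only hardness needs proof.

If both~$H$ and~$\overline{H}$ contain a cycle, apply the first part of Lemma~\ref{l-known-hard} with $p=|V(H)|$.
So by symmetry let~$H$ be a forest.
If~$H$ contains an induced claw, then it has a vertex~$x$ outside this claw, and~$x$ is adjacent to at most one of the three leaves.
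These leaves and~$x$ induce~$4P_1$ or $2P_1+P_2$.
Thus $K_{1,3}\ssi H$, while~$\overline{H}$ contains an induced~$K_4$ or $\overline{2P_1+P_2}$, and the second part of Lemma~\ref{l-known-hard} applies.

We are left with the case where~$H$ is a disjoint union of paths.
By Theorem~\ref{t-hard}, it suffices to show that~$H$ is not $(P_1+2P_2,2P_3,P_6)$-free.
Suppose that it is.
If two components of~$H$ contain an edge, then $(P_1+2P_2)$-freeness shows that there is no other component and that each of the two has at most three vertices.
Since~$H$ is $2P_3$-free, we get $H\ssi P_2+P_3$.
Otherwise $H=sP_1+P_t$ with $t\leq 5$.
If $t=5$, then $s=0$, because $P_1+2P_2\ssi P_1+P_5$.
If $t=4$ or $t=3$, then the hypothesis of the theorem gives $H\ssi P_1+P_4$ or $H\ssi 2P_1+P_3$, respectively.
If $t\leq 2$, then $H\ssi sP_1+P_2$.
In each case~$H$ is an induced subgraph of a listed graph, a contradiction.\qed
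\end{proof}

\end{document}
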